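\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
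\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Short Proof of a Conjecture of Yui and Zagier]
{A Short Proof of a Conjecture of Yui and Zagier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 11F03}

\begin{abstract}
We give a short algebraic proof of the factorization formula for resultants of
Weber class polynomials, which Yui and Zagier conjectured and Li and Yang proved
with Borcherds products. The new point is that a congruence between two Weber
invariants can be read off from the commutator of the two complex
multiplications on a supersingular elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert class field of an imaginary quadratic field is generated by a value
of the $j$-function. Weber \cite{Weber} found much smaller generators among the
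values of
\[
\ff(\tau)=q^{-\frac1{48}}\prod_{n\ge1}(1+q^{n-\frac12}),\qquad
\ff_1(\tau)=\frac{\eta(\tau/2)}{\eta(\tau)},\qquad
\ff_2(\tau)=\sqrt2\,\frac{\eta(2\tau)}{\eta(\tau)}.
\]
Yui and Zagier normalized these values so as to obtain one for each ideal class,
and Gee determined the Galois action on them. We write $\zeta_n=e^{2\pi i/n}$.

\begin{proposition}[{\cite[Proposition]{YZ}, \cite[Prop.\ 22]{Gee}}]
\label{prop:YZ}
Let $d<0$ be a fundamental discriminant with
\begin{equation}\label{eq:d}
d\equiv1\bmod 8,\qquad 3\nmid d.
\end{equation}
For a positive definite form $[a,b,c]$ of discriminant $d$, put
$\tau=\frac{-b+\sqrt d}{2a}$, $\af=a(\Z\tau+\Z)$ and
\[
f(\af)=\begin{cases}
\zeta_{48}^{b(a-c-ac^2)}\,\ff(\tau),& 2\mid a,\ 2\mid c,\\
(-1)^{(d-1)/8}\zeta_{48}^{b(a-c-ac^2)}\,\ff_1(\tau),& 2\mid a,\ 2\nmid c,\\
(-1)^{(d-1)/8}\zeta_{48}^{b(a-c+a^2c)}\,\ff_2(\tau),& 2\nmid a,\ 2\mid c.
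\end{cases}
\]
Then $f(\af)$ depends only on the class $[\af]\in\Cl(d)$ and is an integer of the
Hilbert class field of $\Q(\sqrt d)$. The Artin symbol of $\mathfrak b$ sends it
to $f(\af\mathfrak b^{-1})$.
\end{proposition}

Throughout, $d_1,d_2<0$ are coprime fundamental discriminants satisfying
\eqref{eq:d}. We put $D=d_1d_2$, $K_i=\Q(\sqrt{d_i})$,
$\omega_i=\frac{1+\sqrt{d_i}}2$ and $\OO_i=\Z[\omega_i]$. For a prime $p$ with
$(\frac Dp)\ne-1$, let $\epsilon(p)=(\frac{d_i}p)$, where $i$ is any index with
$p\nmid d_i$, and extend $\epsilon$ completely multiplicatively. Set
\[
\FF(m)=\prod_{nn'=m,\ n,n'>0}n^{\epsilon(n')}
\]
if $\epsilon(m)=-1$, and $\FF(m)=1$ otherwise. Gross and Zagier \cite{GZ}
expressed the resultant of two Hilbert class polynomials as a product of values
of $\FF$. Numerical experiments led Yui and Zagier to an analogue for the Weber
invariants, which we state in the form given to it in \cite{LY}.

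\begin{conjecture}[\cite{YZ}]\label{conj:YZ}
Let $s\mid24$ and $m_0=19(d_1+d_2-1)$. Put $\kappa_3(s)=\frac12$ if $3\mid s$ and
$d_1\equiv d_2\equiv2\bmod3$, and $\kappa_3(s)=1$ otherwise. Let $I_s$ be the set
of triples $(x,m,r)$ of positive integers such that
\[
r\mid s,\qquad x^2+16mr^2=D,\qquad m\equiv m_0\bmod s/r.
\]
Then
\begin{equation}\label{eq:YZ}
\prod_{[\af_1]\in\Cl(d_1),\ [\af_2]\in\Cl(d_2)}
\bigl|f(\af_1)^{24/s}-f(\af_2)^{24/s}\bigr|
=\prod_{(x,m,r)\in I_s}\FF(m)^{\kappa_3(s)}.
\end{equation}
\end{conjecture}

The case $s=1$ involves only level $2$. It was proved by Roskam \cite{Ros} with
the analytic method of \cite{GZ}, by Yang and Yin \cite{YY} with a Borcherds
product, and recently by Tsai and Ye \cite{TY} with arithmetic intersections.
The general case is due to Li and Yang, and our purpose is to prove it more
simply.

\begin{theorem}[\cite{LY}]\label{thm:main}
Formula \eqref{eq:YZ} holds for all divisors $s$ of $24$.
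\end{theorem}

The proof in \cite{LY} is the only one we know of for $s>1$. It decomposes Weil
representations with the help of a computer, constructs a Borcherds product for
each divisor of $s$, applies the big CM value formula, and evaluates Whittaker
functions at $2$ and $3$. We need none of these steps. Instead we return to the
algebraic method of \cite{GZ} and \cite{Dorman}, and compare the two sides of
\eqref{eq:YZ} one prime $\ell$ at a time.

It is easy to reduce to a prime $\ell$ that splits in neither $K_1$ nor $K_2$;
such a prime is odd. Identify $\C$ with $\C_\ell$, and let $W$ be the ring of
integers of the completed maximal unramified extension of
$\Q_\ell(\sqrt{d_1},\sqrt{d_2})$. Let $\pi$ be a uniformizer, $v$ the valuation
with $v(\pi)=1$, and $k=W/\pi$. The curve $\C/\af_i$ has a model $E_i$ over $W$,
with supersingular reduction $\bar E_i$. To an isomorphism
$\phi:\bar E_1\to\bar E_2$ we attach the largest integer $n(\phi)$ such that
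$\phi$ lifts to $W/\pi^{n(\phi)}$, and the commutator
\[
\theta_\phi=[\omega_1,\phi^{-1}\omega_2\phi]\in\End(\bar E_1),
\qquad\text{where }[\alpha,\beta]=\alpha\beta-\beta\alpha.
\]
For an endomorphism $\theta$ of an elliptic curve, put
\begin{equation}\label{eq:Ns}
N_s(\theta)=\#\bigl\{r\mid s:\ 2r\text{ divides }\theta\text{ and }
\deg(\theta/2r)\equiv m_0\bmod s/r\bigr\}.
\end{equation}
The following result gives the valuation of each single factor in \eqref{eq:YZ}.

\begin{theorem}\label{thm:local}
With the sums taken over the isomorphisms $\bar E_1\to\bar E_2$ up to sign,
\[
v\bigl(f(\af_1)^{24/s}-f(\af_2)^{24/s}\bigr)=
\begin{cases}
\kappa_3(s)\sum_{\pm\phi}N_s(\theta_\phi)\,n(\phi),&\text{if }\ell\nmid s,\\[4pt]
\sum_{\pm\phi}N_{s/3}(\theta_\phi)\,\bigl(n(\phi)-\tfrac12\bigr),
&\text{if }\ell=3\text{ and }3\mid s.
\end{cases}
\]
\end{theorem}

This explains the index set $I_s$: the integer $2r$ divides the commutator, and
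$m$ is the degree of the quotient. The proof of Theorem \ref{thm:main} has three
steps.
\begin{enumerate}
\item Show that the stabilizer of $\ff^{24/s}$ in $\SL_2(\Z)$ is detected by the
value of $N_s$ on a commutator of matrices. This is a short calculation modulo
$3$ and modulo $16$.
\item Apply this to the matrix of $\phi$ on torsion points, which gives Theorem
\ref{thm:local}.
\item Count the $\phi$ with given $m$ and $r$. No level structure is left at this
stage.
\end{enumerate}

\begin{remark}
Besides Proposition \ref{prop:YZ} and textbook facts, we use the lifting theorems
of Deuring and Gross and the $q$-expansion principle. These are stated in Section
\ref{subsec:CM}. We use neither the factorization formula of \cite{GZ} nor any
known case of \eqref{eq:YZ}.
\end{remark}

\begin{remark}
The earlier work closest to ours is \cite{TY}. For $s=1$, it already uses the
endomorphism $\theta_\phi/2$ and the identity \eqref{eq:recover}, and it excludes
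the prime $2$ by the argument of Lemma \ref{lemma:split}. Its count goes through
Whittaker functions. Ours is the classical count of the maximal orders containing
a given quaternion order, as in \cite[Chapter I]{GKZ}, phrased with Tate modules;
see also \cite{HY}. Lemma \ref{lemma:nu} is a form of Weber's transformation law
(compare \cite[Section 2]{LYY}), and the normalization $3\mid b$ in
\eqref{eq:adapted} is the usual one for $j^{1/3}$ (see \cite{Ros}). What we add
is steps (1) and (2) for $s>1$.
\end{remark}

Section \ref{sec:prelim} collects the facts we need on Weber functions and CM
elliptic curves. Sections \ref{sec:comm}, \ref{sec:diff} and \ref{sec:count}
carry out the three steps, and the appendix contains a numerical example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weber functions}
We use the following classical identities (see \cite[\S12]{Cox}):
\begin{equation}\label{eq:classical}
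\ff(-1/\tau)=\ff(\tau),\quad \ff(\tau+2)=\zeta_{24}^{-1}\ff(\tau),\quad
\ff\,\ff_1\ff_2=\sqrt2,\quad j=(\ff^{24}-16)^3/\ff^{24}.
\end{equation}
Moreover, the values $e_1,e_2,e_3$ of the $\wp$-function of $\Z\tau+\Z$ at
$\frac\tau2,\frac12,\frac{\tau+1}2$ satisfy
$(e_2-e_1:e_2-e_3:e_3-e_1)=(\ff^8:\ff_1^8:\ff_2^8)$. So if $\C/(\Z\tau+\Z)$ is
given by an equation $Y^2=X^3+AX^2+X$ in which $\frac{\tau+1}2$ is the point
$(0,0)$, then
\begin{equation}\label{eq:A}
A^2-4=\frac{(e_2-e_1)^2}{(e_1-e_3)(e_2-e_3)}=-\frac{\ff(\tau)^{24}}{16}.
\end{equation}

Let $S=\smat0{-1}10$ and $T=\smat1101$. The theta group
$G=\langle S,T^2\rangle=\Gamma(2)\cup\Gamma(2)S$ consists of the
$\smat abcd\in\SL_2(\Z)$ with $ab$ and $cd$ even. It is also the stabilizer of
the row vector $(1,1)$ modulo $2$. By \eqref{eq:classical}, there is a
homomorphism $\nu:G\to\Z/24\Z$ with
\[
\ff(\gamma\tau)=\zeta_{24}^{-\nu(\gamma)}\ff(\tau),\qquad
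\nu(S)=0,\qquad\nu(T^2)=1.
\]
In $\SL_2(\F_3)$, the matrices $\qi=S$, $\qj=\smat111{-1}$ and
$\qk=\qi\qj=\smat{-1}111$ satisfy Hamilton's relations. They generate a normal
subgroup $Q_8$ of index $3$, and conjugation by $T$ permutes them cyclically.

\begin{lemma}\label{lemma:nu}
Let $\gamma=\smat abcd\in G$.
\begin{enumerate}
\item We have $3\mid\nu(\gamma)$ if and only if $\gamma\bmod3$ lies in $Q_8$.
\item If $\gamma\in\Gamma(2)$, then $2\nu(\gamma)\equiv a(b-c)\bmod16$.
\end{enumerate}
In particular, $\ff^{24/s}$ is invariant under $\Gamma(2s)$.
\end{lemma}

\begin{proof}
Both $\nu\bmod3$ and $G\to\SL_2(\F_3)/Q_8$ are homomorphisms to a group of order
$3$ that kill $S$ but not $T^2$. So they have the same kernel.

The group $\Gamma(2)$ is generated by $-1$, $T^2$ and
$\smat1021=ST^{-2}S^{-1}$, on which $2\nu$ takes the values $0$, $2$ and $-2$.
Multiplying $\gamma\in\Gamma(2)$ on the right by these matrices increases
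$a(b-c)$ by $0$, $2a^2$ and $-2-4bc+2b(b-2d)$ respectively. These numbers are
$0$, $2$ and $-2$ modulo $16$, which proves (2).
\end{proof}

\subsection{Class invariants}
Let $d$, $[a,b,c]$, $\tau$ and $\af$ be as in Proposition \ref{prop:YZ}. Then
\begin{equation}\label{eq:Omega}
\frac{1+\sqrt d}2\binom\tau1=\Omega\binom\tau1,\qquad\text{where }
\Omega=\frac{1+\Delta}2,\quad\Delta=\pmat{-b}{-2c}{2a}{b}.
\end{equation}
We call the form \emph{adapted} if
\begin{equation}\label{eq:adapted}
a\equiv c\equiv0\bmod16,\qquad b\equiv0\bmod3.
\end{equation}
For an adapted form we have simply $f(\af)=\ff(\tau)$. Every class contains one.
Indeed, $d$ is the square of a unit in $\Z_2$, so any form of discriminant $d$ is
$\SL_2(\Z_2)$-equivalent to a form $[0,*,0]$. It is also
$\SL_2(\F_3)$-equivalent to a diagonal form, and $\SL_2(\Z)$ maps onto
$\SL_2(\Z/48\Z)$.

The next lemma is well known, and we include its short proof.

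\begin{lemma}\label{lemma:unit}
The polynomial $\prod_{[\af]}(X-f(\af))$ lies in $\Z[X]$, and its roots are
units.
\end{lemma}

\begin{proof}
Take adapted forms. The coefficients are integers of $\Q(\sqrt d)$ by Proposition
\ref{prop:YZ}. They are real, because $\overline{\ff(\tau)}=\ff(-\bar\tau)$ and
$-\bar\tau$ belongs to the adapted form $[a,-b,c]$.

The number $h(L)=\operatorname{Im}(\tau)^{1/4}|\eta(\tau)|$ depends only on the
homothety class of $L=\Z\tau+\Z$. Write $(2)=\pf\bar\pf$. As $\Omega$ is diagonal
modulo $2$, the lattices $\Z\frac\tau2+\Z$ and $\Z\tau+\Z\frac12$ are fractional
ideals, so they are $\pf^{-1}L$ and $\bar\pf^{-1}L$ in some order. From
$\ff(\tau)=\eta(\tau)^2/(\eta(\tau/2)\eta(2\tau))$ we get
$|f(\af)|=h(\af)^2/(h(\pf^{-1}\af)h(\bar\pf^{-1}\af))$. The product of this over
all classes is $1$.
\end{proof}

From now on we represent each class $[\af_i]\in\Cl(d_i)$ by an adapted form
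$[a_i,b_i,c_i]$, and write $\tau_i,\Delta_i,\Omega_i$ for the associated point
and matrices.

\subsection{CM elliptic curves}\label{subsec:CM}
A curve with complex multiplication by $\OO_i$ has potentially good reduction,
and its reduction above $\ell$ is supersingular exactly when $\ell$ does not
split in $K_i$ \cite[Chapter 13]{Lang}.

\begin{lemma}\label{lemma:split}
The left side of \eqref{eq:YZ} is an integer, and none of its prime factors
splits in $K_1$ or in $K_2$.
\end{lemma}

\begin{proof}
It is an integer by Lemma \ref{lemma:unit}. Suppose that
$f(\af_1)^{24/s}\equiv f(\af_2)^{24/s}$ modulo a prime above $\ell$. Since these
are units, \eqref{eq:classical} gives $j(\tau_1)\equiv j(\tau_2)$. The common
reduction of the two curves has actions of both $\OO_1$ and $\OO_2$, so it is
supersingular.
\end{proof}

Now fix a prime $\ell$ that splits in neither field, and let $W,\pi,v,k$ be as in
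the introduction. Since $d_1$ and $d_2$ are coprime and play symmetric roles,
\emph{we may assume that $\ell$ is inert in $K_2$}. Then $e:=v(\ell)$ is $2$ if
$\ell\mid d_1$ and $1$ otherwise, and we take $\pi=\sqrt{d_1}$ or $\pi=\ell$
accordingly. All the $f(\af_i)$ lie in $W^\times$.

An \emph{$\OO_i$-curve} over a $W$-algebra is an elliptic curve with an action of
$\OO_i$ that induces scalar multiplication through $\OO_i\subset W$ on the Lie
algebra. We need three standard results.

\begin{enumerate}
\item[(A)] (Deuring lifting; \cite[Prop.\ 2.7]{GZ}, \cite[Prop.\ 5.1]{KRY},
\cite[\S3.1]{Howard}.) The moduli stack of $\OO_i$-curves is finite and \'etale
over $W$. Hence base change from $W$ to $\C$, or to any $W/\pi^n$, is bijective
on isomorphism classes of $\OO_i$-curves and on isomorphisms between them. In
particular, the classes are indexed by $\Cl(d_i)$, and the automorphisms are
$\OO_i^\times=\{\pm1\}$. We let $E_i$ be the $\OO_i$-curve over $W$ with
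$E_i(\C)=\C/(\Z\tau_i+\Z)$.

\item[(B)] (Gross \cite[Prop.\ 3.3]{Gross}, with the Serre--Tate theorem.) Let
$R=\End(\bar E_1)\otimes\Z_\ell$, which is the maximal order of the quaternion
division algebra over $\Q_\ell$. An endomorphism of $\bar E_1$ lifts to
$E_1\bmod\pi^n$ if and only if it lies in $\OO_1\otimes\Z_\ell+\pi^{n-1}R$.

\item[(C)] (The $q$-expansion principle; \cite[\S1.6]{Katz}.) Let $N\ge3$, and
attach to $\tau$ the curve $\C/(\Z\tau+\Z)$ with the basis $\frac1N\binom\tau1$
of its $N$-torsion. In this way, a weakly holomorphic modular function for
$\Gamma(N)$ with integral Fourier coefficients becomes a regular function on the
moduli scheme over $\Z[\frac1N,\zeta_N]$ of elliptic curves with a basis of the
$N$-torsion of fixed Weil pairing. So for $\ell\nmid N$, its value modulo $\pi$
at a $W$-point depends only on the reduction of that point.
\end{enumerate}

\section{Commutators of Matrices}\label{sec:comm}

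\subsection{The stabilizer of a power of the Weber function}
For $\Theta\in M_2(\Z)$, define $N_s(\Theta)$ by \eqref{eq:Ns} with $\det$ in
place of $\deg$. It depends only on $\pm\Theta\bmod2s$. Note that
$m_0\equiv3\bmod8$ and $m_0\equiv d_1+d_2-1\bmod3$.

\begin{proposition}\label{prop:comm}
Let $\gamma=\smat abcd\in\SL_2(\Z)$ and
$\Theta=[\Omega_1,\gamma\Omega_2\gamma^{-1}]$. For every $s\mid24$,
\[
\kappa_3(s)N_s(\Theta)=\begin{cases}
1,&\text{if }\gamma\in G\text{ and }s\mid\nu(\gamma),\\
0,&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:adapted}, $\Omega_i\equiv\frac{1+b_i}2-b_i\smat1000\bmod16$. Since
$\gamma\smat1000\gamma^{-1}=\smat{ad}{-ab}{cd}{-bc}$, we find
\begin{equation}\label{eq:mod16}
\Theta\equiv-b_1b_2\pmat0{ab}{cd}0\bmod16.
\end{equation}
As $b_1b_2$ is odd, $2$ divides $\Theta$ if and only if $\gamma\in G$. This
settles the case $\gamma\notin G$ and the case $s=1$. Let $\gamma\in G$, and
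write $s=s_2s_3$ and $r=r_2r_3$ as products of powers of $2$ and $3$. Since
$r_3^2\equiv1\bmod8$ and $r_2^2\equiv1\bmod3$, we have
$N_s(\Theta)=N_{s_2}(\Theta)N_{s_3}(\Theta)$. It remains to treat $s=3$ and
$s\mid8$ for $\gamma\in G$, which we do in the next two subsections.
\end{proof}

\subsection{The case $s=3$}
Identify the matrices of trace zero over $\F_3$ with $\F_3^3$ through the basis
$\qi,\qj,\qk$. The commutator becomes twice the cross product. The determinant
becomes the sum of the squares of the coordinates, which is the number of nonzero
coordinates modulo $3$. Let $z$ be the number of nonzero coordinates of
$\Delta_1\times\gamma\Delta_2\gamma^{-1}$. Since
$4\Theta=[\Delta_1,\gamma\Delta_2\gamma^{-1}]$, the divisor $r=1$ is counted by
$N_3(\Theta)$ exactly when $z\equiv m_0\bmod3$, and $r=3$ exactly when $z=0$.

Modulo $3$, the matrix $\Delta_i$ is antidiagonal of determinant $-d_i$. So it is
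$\pm(1,0,0)$ if $d_i\equiv2$, and $\pm(0,1,1)$ if $d_i\equiv1$. Conjugation by
$\gamma$ changes some signs and shifts the coordinates cyclically. The shift is
trivial exactly when $\gamma\bmod3\in Q_8$, that is, when $3\mid\nu(\gamma)$.
Taking cross products gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(d_1,d_2)\bmod3$ & $m_0\bmod3$ & $z$ if $3\mid\nu(\gamma)$ &
$z$ if $3\nmid\nu(\gamma)$\\ \hline
$(2,2)$ & $0$ & $0$ & $1$\\ \hline
$(1,2)$ or $(2,1)$ & $2$ & $2$ & $1$\\ \hline
$(1,1)$ & $1$ & $0$ or $1$ & $3$\\ \hline
\end{tabular}
\end{center}
Thus $N_3(\Theta)=0$ if $3\nmid\nu(\gamma)$. If $3\mid\nu(\gamma)$, then
$N_3(\Theta)$ is $2$ in the first row and $1$ in the others, so it equals
$1/\kappa_3(3)$.

\subsection{The case $s\mid8$}
Replacing $\gamma$ by $\gamma S$ preserves $\nu(\gamma)$ and changes the right
side of \eqref{eq:mod16} by a sign. So we may assume $\gamma\in\Gamma(2)$. By
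Lemma \ref{lemma:nu}, $s\mid\nu(\gamma)$ is then equivalent to
$b\equiv c\bmod2s$.

Let $r\mid s$. By \eqref{eq:mod16}, $2r$ divides $\Theta$ if and only if
$b=2r\beta$ and $c=2r\beta'$ with $\beta,\beta'\in\Z$. In that case
\[
\det(\Theta/2r)\equiv-ad\beta\beta'=-\beta\beta'-4(r\beta\beta')^2\bmod8/r.
\]
The divisor $r=s$ is counted by $N_s(\Theta)$ exactly when
$b\equiv c\equiv0\bmod2s$. For $r<s$ to be counted, the determinant must be odd,
so $\beta$ and $\beta'$ must be odd. Then $4(r\beta\beta')^2\equiv4\bmod8/r$, and
the condition $\det(\Theta/2r)\equiv3\bmod s/r$ becomes
$\beta\beta'\equiv1$, or equivalently $\beta\equiv\beta'\bmod s/r$. In both
cases, $r$ is counted if and only if
\[
b\equiv c\bmod2s\qquad\text{and}\qquad2r=\gcd(b,2s).
\]
Hence $N_s(\Theta)$ is $1$ if $b\equiv c\bmod2s$ and $0$ otherwise, as required.

\section{Differences of Weber Invariants}\label{sec:diff}

In this section we fix $[\af_1]$ and $[\af_2]$ and prove Theorem
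\ref{thm:local}. The torsion points of $E_i$ of order prime to $\ell$ are defined
over $W$, and we identify them with their reductions. Let $P_i\in E_i[2]$ be the
point $\frac{\tau_i+1}2$.

\begin{lemma}\label{lemma:level2}
We have
\[
v\bigl(f(\af_1)^{24}-f(\af_2)^{24}\bigr)=\sum_{\pm\phi:\ \phi(P_1)=P_2}n(\phi).
\]
If $\ell=3$, the sum has exactly two terms.
\end{lemma}

\begin{proof}
In $W$, the number $2$ is a unit and every unit is a fourth power. So $E_i$ has
an equation $Y^2=X^3+A_iX^2+X$ over $W$ with $P_i=(0,0)$. By \eqref{eq:A},
\[
f(\af_1)^{24}-f(\af_2)^{24}=16(A_2-A_1)(A_2+A_1).
\]
The isomorphisms $E_1\to E_2$ over $W/\pi^n$ that send $P_1$ to $P_2$ are the
maps $\phi_u(X,Y)=(u^2X,u^3Y)$, where $u\in\mu_4(W)$ and
$A_2\equiv u^2A_1\bmod\pi^n$. As the $2$-torsion is \'etale, the condition on the
$P_i$ can be tested modulo $\pi$. Since $\phi_{-u}=-\phi_u$, the sum is
$v(A_2-A_1)+v(A_2+A_1)$. If $\ell=3$, then $A_i\bmod\pi$ is the Hasse invariant
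of $\bar E_i$, which vanishes, so all four $u$ occur.
\end{proof}

\begin{lemma}\label{lemma:criterion}
Suppose that $\ell\nmid s$, and put $g_i=f(\af_i)^{24/s}$. For every isomorphism
$\phi:\bar E_1\to\bar E_2$,
\[
\kappa_3(s)N_s(\theta_\phi)=\begin{cases}
1,&\text{if }\phi(P_1)=P_2\text{ and }g_1\equiv g_2\bmod\pi,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $N=4s$, and consider the bases $\bb_i=\frac1N\binom{\tau_i}1$ of $E_i[N]$.
They have the same Weil pairing, so $\phi(\bb_1)=\gamma\bb_2$ for some
$\gamma\in\SL_2(\Z)$. By \eqref{eq:Omega}, we have
$\theta_\phi(\bb_1)=-\Theta\bb_1$ with $\Theta$ as in Proposition
\ref{prop:comm}. For $r\mid s$, the endomorphism $\theta_\phi$ is divisible by
$2r$ if and only if it kills $\bar E_1[2r]$, that is, if and only if $2r$ divides
$\Theta$. In that case $\theta_\phi/2r$ acts on $\bar E_1[s/r]$ by $-\Theta/2r$,
so its degree is $\det(\Theta/2r)$ modulo $s/r$. Therefore
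$N_s(\theta_\phi)=N_s(\Theta)$.

Since $P_i=\frac N2(1,1)\bb_i$, we have $\phi(P_1)=P_2$ if and only if
$\gamma\in G$. Suppose this holds. The pairs $(E_1,\bb_1)$ and
$(E_2,\gamma\bb_2)$ correspond to $\tau_1$ and $\gamma\tau_2$, and their
reductions are isomorphic. Applying (C) to $\ff^{24/s}$ gives
\[
g_1\equiv\ff(\gamma\tau_2)^{24/s}=\zeta_s^{-\nu(\gamma)}g_2\bmod\pi.
\]
As $g_2$ is a unit and $\ell\nmid s$, it follows that $g_1\equiv g_2$ if and only
if $s\mid\nu(\gamma)$. Now apply Proposition \ref{prop:comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $g_i=f(\af_i)^{24/s}\in W^\times$, and suppose first that $\ell\nmid s$. If
$g_1\not\equiv g_2\bmod\pi$, both sides vanish by Lemma \ref{lemma:criterion}.
Otherwise $v(g_1-g_2)=v(g_1^s-g_2^s)$, and the formula follows from Lemmas
\ref{lemma:level2} and \ref{lemma:criterion}.

Now let $\ell=3$ divide $s$, so that $\pi=3$. We have $g_1\equiv g_2\bmod 3$ if
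and only if $g_1^3\equiv g_2^3\bmod 3$. If these congruences fail, both sides
vanish by Lemma \ref{lemma:criterion} for $s/3$. If they hold, the two lemmas
give $\sum_{\pm\phi}N_{s/3}(\theta_\phi)=2$, and the identity
\[
g_1^3-g_2^3=(g_1-g_2)\bigl((g_1-g_2)^2+3g_1g_2\bigr)
\]
gives $v(g_1-g_2)=v(g_1^3-g_2^3)-1$. So the formula for $s$ follows from the one
for $s/3$.
\end{proof}

\section{Counting Isomorphisms and the Proof of the Conjecture}\label{sec:count}

\subsection{The global count}
Let $m$ be a positive integer for which $\epsilon(m)$ is defined, as it is for
every $m$ occurring in $I_s$. Put
\[
\rho(m)=\prod_{p\mid m,\ p\ne\ell}
\bigl(1+\epsilon(p)+\dots+\epsilon(p)^{\ord_pm}\bigr)
\]
if $t=\ord_\ell m$ is odd, and $\rho(m)=0$ if $t$ is even. For any prime $\ell$
dividing $m$, the sum $\sum_{nn'=m}\epsilon(n')\ord_\ell n$ is the displayed
product times $\sum_{j=0}^tj\,\epsilon(\ell)^{t-j}$, and the product vanishes
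unless $\epsilon(m/\ell^t)=1$. Hence only primes with $\epsilon(\ell)=-1$ occur
in $\FF(m)$. These are the primes that split in neither $K_1$ nor $K_2$, and for
them
\begin{equation}\label{eq:F}
\ord_\ell\FF(m)=\frac{\ord_\ell m+1}2\,\rho(m).
\end{equation}

Let $\Xi$ be the set of all triples $([\af_1],[\af_2],\pm\phi)$ with
$\phi:\bar E_1\to\bar E_2$ an isomorphism. We prove the following in Section
\ref{subsec:local}.

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item For every triple in $\Xi$, there is an odd integer $x$ with
$4\deg\theta_\phi=D-x^2>0$, and $n(\phi)=\frac12(\ord_\ell\deg\theta_\phi+1)$.
\item Let $x,m,r$ be positive integers with $x^2+16mr^2=D$ and $\ell\nmid r$.
There are exactly $e\rho(m)$ triples in $\Xi$ for which $\theta_\phi/2r$ is an
endomorphism of degree $m$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:split} and the remarks above, it suffices to compare the
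exponents in \eqref{eq:YZ} of a prime $\ell$ that splits in neither field. If
$\ell\nmid s$, Theorem \ref{thm:local} and Proposition \ref{prop:count} show that
the exponent on the left is
\[
\frac{\kappa_3(s)}e\sum_\Xi N_s(\theta_\phi)\,n(\phi)
=\kappa_3(s)\sum_{(x,m,r)\in I_s}\frac{\ord_\ell m+1}2\,\rho(m).
\]
By \eqref{eq:F}, this is the exponent on the right.

If $\ell=3$ divides $s$, then $d_1\equiv d_2\equiv2\bmod3$, so $e=1$,
$\kappa_3(s)=\frac12$ and $3\mid m_0$. The exponent on the left is now
\[
\sum_{(x,m,r)\in I_{s/3}}\frac{\ord_3m}2\,\rho(m).
\]
Each $(x,m,r)\in I_{s/3}$ yields the element $(x,m,r)$ of $I_s$ if $3\mid m$, and
also the element $(x,m/9,3r)$ if $9\mid m$, because $9\equiv1\bmod s/3$. Every
element of $I_s$ arises exactly once in this way. By \eqref{eq:F}, the elements
coming from $(x,m,r)$ contribute
$\frac12\bigl(\frac{t+1}2+\frac{t-1}2\bigr)\rho(m)=\frac t2\rho(m)$ to the
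exponent on the right, where $t=\ord_3m$. So the two exponents agree.
\end{proof}

\subsection{Local calculations}\label{subsec:local}
Let $E$ be an elliptic curve over $k$ with actions of $\OO_1$ and $\OO_2$. It is
supersingular, so $\End(E)$ is a maximal order in the quaternion algebra
$B_{\ell,\infty}$ ramified at $\ell$ and $\infty$. (For this and the other facts
on supersingular curves used below, see \cite[Chapter 42]{Voight}.) In $\End(E)$
put $\delta_i=2\omega_i-1$ and $\theta=[\omega_1,\omega_2]$, and let
$2x=\delta_1\delta_2+\delta_2\delta_1$ be the reduced trace of
$\delta_1\delta_2$. Then
\begin{equation}\label{eq:theta}
2\theta=\delta_1\delta_2-x,\qquad\theta\delta_i=-\delta_i\theta,\qquad
-\theta^2=\deg\theta=\frac{D-x^2}4.
\end{equation}
The first identity shows that $x$ is an integer. The last shows that $x$ is odd,
and that $\theta\ne0$ because $D$ is not a square. We can rewrite the first
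identity as
\begin{equation}\label{eq:recover}
\delta_1\omega_2=\frac{x+\delta_1}2+\theta,\qquad
\delta_2\omega_1=\frac{x+\delta_2}2-\theta,
\end{equation}
where $\frac{x+\delta_i}2\in\OO_i$. A triple in $\Xi$ gives such a curve, namely
$E=\bar E_1$ with the action of $\OO_2$ transported by $\phi$, and then
$\theta=\theta_\phi$.

\begin{proof}[Proof of Proposition \ref{prop:count}(1)]
It remains to compute $n(\phi)$. If $\phi$ lifts modulo $\pi^n$, then $\omega_2$
lifts to $E_1\bmod\pi^n$. Conversely, such a lift of $\omega_2$ makes
$E_1\bmod\pi^n$ an $\OO_2$-curve: the condition on the Lie algebra holds modulo
$\pi$, hence modulo $\pi^n$ by Hensel's lemma, since $\ell\nmid d_2$. Then $\phi$
lifts by (A). So by (B), $n(\phi)$ is the largest $n$ with
\begin{equation}\label{eq:Gross}
\omega_2\in\OO_1\otimes\Z_\ell+\pi^{n-1}R.
\end{equation}
By \eqref{eq:theta}, $B_{\ell,\infty}\cong(d_2,-\deg\theta)_\Q$. As $\ell$ is
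unramified in $K_2$, the integer $t=\ord_\ell\deg\theta$ is odd.

If $\ell\mid d_1$, then $t>0$ forces $\ell\mid x$, so $t=1$ because $D$ is
squarefree. Also $n(\phi)=1$, since the ring $\OO_1\otimes\Z_\ell+\pi R$ has a
homomorphism to $\F_\ell$ and $\OO_2$ has none.

If $\ell\nmid d_1$, then \eqref{eq:Gross} is equivalent to
$\theta\in\ell^{n-1}R$. One direction follows by taking the commutator with
$\omega_1$, and the other from \eqref{eq:recover}. As $R$ consists of all
elements of integral norm, this means $t\ge2n-2$. Hence $n(\phi)=(t+1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}(2)]
Let $B$ be the quaternion algebra over $\Q$ with generators $\delta_1,\vartheta$
and relations $\delta_1^2=d_1$, $\vartheta^2=-m$,
$\vartheta\delta_1=-\delta_1\vartheta$. The element
$\delta_2=\delta_1^{-1}(x+4r\vartheta)$ has square $d_2$ and anticommutes with
$\vartheta$. Put $\omega_i=\frac{1+\delta_i}2$, so that
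$[\omega_1,\omega_2]=2r\vartheta$, and let $\Lambda\subset B$ be the ring
generated by $\omega_1,\omega_2,\vartheta$. Let $M$ be the number of isomorphism
classes of elliptic curves over $k$ with an action of $\Lambda$.

By \eqref{eq:theta}, there are $2M$ classes of curves with actions of $\OO_1$ and
$\OO_2$ for which $\theta/2r$ is an endomorphism of degree $m$. Indeed, the trace
of $\delta_1\delta_2$ is then $2x$ or $-2x$, and $\delta_2\mapsto-\delta_2$
exchanges the two cases. By (A), the triples to be counted correspond
bijectively to those classes in which each $\delta_i$ acts on the Lie algebra by
$\sqrt{d_i}$. This condition is automatic if $\ell\mid d_i$. Otherwise it holds
for exactly one of $\pm\delta_i$. So the number of triples is
$\frac e4\cdot2M$, and we must show that $M=2\rho(m)$.

For each prime $p$, choose $i$ with $p\nmid d_i$. The algebra
$B\cong(d_i,-m)_\Q$ is definite, and it is ramified at $p$ exactly when $p$ is
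inert in $K_i$ and $\ord_pm$ is odd. Thus $B\cong B_{\ell,\infty}$ if and only if
$\rho(m)\ne0$. If $\rho(m)=0$, it follows that $M=0$.

Let $\rho(m)\ne0$, and identify $B$ with $\End(E_0)\otimes\Q$ for a supersingular
curve $E_0$. All supersingular curves over $k$ are isogenous. So by the
Skolem--Noether theorem, a curve $E$ with an action of $\Lambda$ admits a
$B$-linear quasi-isogeny $\psi:E_0\to E$, unique up to $\Q^\times$. Since $E_0$
has just one subgroup scheme of each order $\ell^j$, giving a quasi-isogeny
$\psi$ from $E_0$ amounts to giving the integer $\ord_\ell\deg\psi$ and the
lattices
\[
L_p=\psi^{-1}(T_pE)\subset T_pE_0\otimes\Q\qquad(p\ne\ell),
\]
almost all equal to $T_pE_0$. The ring $\Lambda$ acts on the target $E$ if and
only if it preserves every $L_p$. There is no condition at $\ell$, because
$\End(E)\otimes\Z_\ell$ contains all integral elements of $B\otimes\Q_\ell$.
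Dividing by $\Q^\times$ leaves the parity of $\ord_\ell\deg\psi$ and the
homothety classes of the $L_p$. Therefore
\[
M=2\prod_{p\ne\ell}M_p,
\]
where $M_p$ is the number of homothety classes of $\Lambda$-stable lattices in
$T_pE_0\otimes\Q$. By \eqref{eq:recover} and the choice of $i$, a lattice is
$\Lambda$-stable as soon as it is stable under $\OO_i$ and $\vartheta$.

If $p$ is inert in $K_i$, there is one $\OO_i$-stable lattice $L$ up to
homothety. As $\vartheta$ normalizes $\OO_i$, we have $\vartheta L=p^jL$, where
$2j=\ord_pm\ge0$. So $M_p=1$.

If $p$ splits in $K_i$, let $w$ be an eigenvector of $\delta_i$. Then
$\vartheta w$ spans the other eigenline, and the $\OO_i$-stable lattices up to
homothety are $\Z_p\,p^jw+\Z_p\,\vartheta w$ with $j\in\Z$. Since
$\vartheta^2=-m$, such a lattice is $\vartheta$-stable exactly when
$0\le j\le\ord_pm$. So $M_p=\ord_pm+1$.

In both cases $M_p$ is the factor of $\rho(m)$ at $p$, and hence $M=2\rho(m)$.
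\end{proof}

\section*{Appendix}

We illustrate \eqref{eq:YZ} with $d_1=-7$ and $d_2=-31$, where the class
polynomials are $X+1$ and $X^3+X-1$. Here $D=217$, $m_0\equiv3\bmod24$, and
$\kappa_3(s)=\frac12$ for $3\mid s$. The equation $x^2+16mr^2=217$ has five
solutions in positive integers.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(x,m,r)$ & $(3,13,1)$ & $(5,12,1)$ & $(5,3,2)$ & $(11,6,1)$ & $(13,3,1)$\\ \hline
$\FF(m)$ & $13$ & $3^3$ & $3$ & $3^2$ & $3$\\ \hline
lies in $I_s$ for & $s=1,2$ & $s=1,3$ & even $s$ & $s=1,3$ & all $s$\\ \hline
\end{tabular}
\end{center}
For $s=1,2,3,4,6,8,12,24$, the right side of \eqref{eq:YZ} is therefore
\[
3^6\cdot13,\quad3^2\cdot13,\quad3^3,\quad3^2,\quad3,\quad3^2,\quad3,\quad3.
\]
These are indeed the absolute norms of $(-1)^{24/s}-\alpha^{24/s}$, where
$\alpha^3+\alpha=1$.

\end{document}
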